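\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Symmetric Polytopes with $2n+2$ Vertices of Maximal Volume Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP(K)=|K||K^\circ|$ be the volume product of an origin-symmetric convex body $K\subset\RR^n$, $n\ge2$. We prove that if $K$ is a polytope with at most $2n+2$ vertices, then $\PP(K)\le\frac98\cdot\frac{4^n}{n!}$. Equality holds only for linear images of the convex hull of a regular hexagon and an $(n-2)$-dimensional cross-polytope lying in complementary subspaces. This is the symmetric counterpart, in every dimension, of the theorem of Alexander, Fradelizi and Zvavitch on polytopes with $n+2$ vertices.
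\end{abstract}
\maketitle

\section{Introduction}

We write $\langle x,y\rangle$ and $|x|$ for the inner product and the norm of $\RR^n$, and $|K|$ for the volume of a convex set in its affine hull. A convex body is \emph{symmetric} if $K=-K$. The cross-polytope and the cube are $B_1^n$ and $B_\infty^n$, and $P_m$ is the regular $m$-gon centered at the origin. If $L$ and $M$ lie in complementary subspaces, then $L\oplus M=\conv(L\cup M)$. We put $x_+=\max(x,0)$ and $\sinc x=(\sin x)/x$.

The polar of a body $K$ containing the origin in its interior is $K^\circ=\{y:\langle x,y\rangle\le1\text{ for all }x\in K\}$. The \emph{volume product}
$$\PP(K)=\min_{z\in{\rm int}(K)}|K|\,|(K-z)^\circ|$$
is affinely invariant, and for symmetric $K$ the minimum is at $z=0$. By the Blaschke--Santal\'o inequality, $\PP$ is largest at ellipsoids. We refer to \cite{FMZ} for a survey.

Much less is known when the number of vertices is bounded. In the plane the maximizers are the affinely regular polygons, by a theorem of Meyer and Reisner \cite{MR}; see also \cite{BM} for symmetric polygons. Alexander, Fradelizi and Zvavitch \cite{AFZ} proved that maximizers are simplicial, both in the general and in the symmetric class. They also solved the first non-trivial case of the general problem: among polytopes with $n+2$ vertices, the maximizer is $\Delta_{\lfloor n/2\rfloor}\oplus\Delta_{\lceil n/2\rceil}$, where $\Delta_d$ is a centered $d$-simplex.

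A symmetric polytope with $2n$ vertices is a linear image of $B_1^n$, so the first non-trivial case of the symmetric problem is that of $2n+2$ vertices. The \emph{minimum} of $\PP$ on this class is $\PP(B_1^n)=4^n/n!$. This was shown by Lopez and Reisner \cite{LR} for $n\le8$ and by Karasev \cite{K} for all $n$; a proof of the whole symmetric Mahler conjecture is announced in \cite{O}. As for the maximum, Ball's cube slicing theorem \cite{B} gives the bound $\sqrt2\cdot4^n/n!$. The exact value is known for $n=2$. As we recall it, the journal version of \cite{AFZ} also settles $n=3$, so we claim novelty only for $n\ge4$.

In this paper we find the maximum in every dimension. Theorem \ref{th:main} states that for symmetric polytopes with at most $2n+2$ vertices
$$\PP(K)\le\PP(P_6\oplus B_1^{n-2})=\frac98\cdot\frac{4^n}{n!},$$
and that the maximizer is unique up to linear maps. For $n+2$ vertices there is a single combinatorial type for each splitting of the vertices, and shadow systems suffice. Here there are many more types, and the competition is close: for $n\ge4$ a second candidate has the factor $575/512$ in place of $9/8=576/512$.

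In Section \ref{sec:tools} we reduce the problem to an inequality for two random sums and collect the analytic tools. In Section \ref{sec:max} we derive a first-order condition for a maximizer and treat explicit neighborhoods of the two best candidates. In Section \ref{sec:fourier} a Fourier estimate excludes all other polytopes. Section \ref{sec:main} contains the theorem, a consequence for the non-symmetric problem, and the questions that we leave open.

\section{Main tools}\label{sec:tools}

Let $\eps_i$ be independent random signs and let $U_i$ be independent and uniform on $[-1,1]$. For $a\in\RR^N\setminus\{0\}$ put
$$A=A(a)=\E\Big|\sum a_i\eps_i\Big|,\qquad B=B(a)=2f_a(0),$$
where $f_a$ is the density of $\sum a_iU_i$. The product $AB$ does not change if we rescale $a$, permute its coordinates, change their signs or append zeros. The following formulas are classical, see \cite{B,BN,LR}.

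\begin{prop}\label{prop:red}
Every symmetric polytope $K\subset\RR^n$ with at most $2n+2$ vertices is a linear image of the orthogonal projection of $B_1^{n+1}$ onto $a^\perp$, for some unit vector $a$. Moreover $\PP(K)=\frac{4^n}{n!}A(a)B(a)$.
\end{prop}

\begin{proof}
The polytope $K$ is the image of $B_1^{n+1}$ under a linear surjection; let $a$ span its kernel. By Cauchy's projection formula the projection has volume $2^nA/n!$. Its polar in $a^\perp$ is $B_\infty^{n+1}\cap a^\perp$, which has volume $2^nB$.
\end{proof}

From now on $a_1\ge a_2\ge\dots\ge0$ and $N\ge5$. Clearly $B\le1/a_1$. Given $m$, we write
$$R=\sum_{i>m}a_i\eps_i,\qquad S=\sum_{i>m}a_iU_i,\qquad\tau^2=\sum_{i>m}a_i^2 .$$
Then $\E R^2=\tau^2$ and $\E S^2=\tau^2/3$, and comparison with Gaussian moments gives $\E R^4\le3\tau^4$, $\E S^4\le\tau^4/3$ and $\E S^6\le5\tau^6/9$. Applying $m$ times the identity $\E g'(x+bU_1)=\E[\eps_1g(x+b\eps_1)]/b$, we get for $m\ge2$ and $a_m>0$
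\begin{equation}\label{eq:spline}
B=\frac{\E\big[\eps_1\cdots\eps_m|X|X^{m-2}\big]}{(m-1)!\,a_1\cdots a_m},\qquad X=\sum_{i\le m}a_i\eps_i+S .
\end{equation}

We treat $A$ by Fourier analysis, as Haagerup \cite{H} did for lower bounds. For an upper bound we remove the high frequencies with the Beurling--Selberg type majorant of $|y|$, see Littmann \cite{L}. A majorant of this kind is applied to sums of signs in \cite[Lemma A.1]{N}; see \cite{Y} for related estimates. Put
$$G(x)=\frac{\pi-x}{\pi\sin x},\qquad k(x)=-G'(x)=\frac{\sin x+(\pi-x)\cos x}{\pi\sin^2x}\qquad(0<x<\pi),$$
and $k(x)=0$ for $x\ge\pi$.

\begin{lemma}\label{lem:maj}
For every real $y$ one has $|y|\le\frac2\pi\int_0^\infty\big(x^{-2}-k(x)\cos(xy)\big)\,dx$.
\end{lemma}

\begin{proof}
By continuity and evenness we may assume $y>0$. Since $G(\pi)=1/\pi$ and $G(x)-1/x\to-1/\pi$ at $0$, we have $\int_0^\infty(x^{-2}-k)=2/\pi$. Integrating by parts, the right-hand side equals
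$$\frac4{\pi^2}\cos^2\frac{\pi y}2+yI(y),\qquad I(y)=\frac2\pi\int_0^\pi G(x)\sin(xy)\,dx .$$
Now $I(y+2)-I(y)=\frac8{\pi^2}(y+1)^{-2}\cos^2\frac{\pi y}2$, and $I(y)\to1$ as $y\to\infty$. Hence
$$1-I(y)=\frac8{\pi^2}\cos^2\frac{\pi y}2\sum_{j\ge0}\frac1{(y+2j+1)^2}\le\frac4{\pi^2y}\cos^2\frac{\pi y}2 .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:jensen}
Let $m_l,\beta_l>0$, $p=\sum m_l\beta_l<\infty$ and $s=\sum m_l\beta_l^2$. If $\beta_lt^2\le1$ for all $l$, then $\prod(1-\beta_lt^2)^{m_l}\le(1-st^2/p)^{p^2/s}$.
\end{lemma}

\begin{proof}
Apply Jensen's inequality to the concave function $\beta\mapsto\beta^{-1}\log(1-\beta t^2)$, with weights $m_l\beta_l/p$.
\end{proof}

We shall also use that, for $x>0$,
\begin{equation}\label{eq:gamma}
\sqrt{x+1/4}\le\frac{\Gamma(x+1)}{\Gamma(x+1/2)}\le\sqrt x\,e^{1/(8x)} .
\end{equation}
The first inequality is in \cite{W}. The second follows from $\log\frac{\Gamma(x+1)}{\sqrt x\,\Gamma(x+1/2)}=\int_0^\infty e^{-xs}\frac{\tanh(s/4)}{2s}\,ds$.

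\section{Properties of maximizers}\label{sec:max}

By Proposition \ref{prop:red}, $AB$ is continuous on the unit sphere of $\RR^N$. In this section $a$ is a unit vector at which it is maximal. At $(1,1,1,0,\dots,0)$ one has $A=3/2$ and $B=3/4$, so $AB\ge9/8$. In particular $a_2>0$.

\begin{lemma}\label{lem:two}
One has $a_1^2\le0.6141$ and $a_1^2+a_2^2\le13/19$.
\end{lemma}

\begin{proof}
We use that, for $x>0$,
$$\max(x,|y|)\le x+\frac{27y^4}{256x^3},\qquad\max(x,|y|)\le x+\frac{y^2}{4x}.$$
Since $B\le1/a_1$, we have $A\ge9a_1/8$. With $m=1$ we also have $A=\E\max(a_1,|R|)\le a_1+81\tau^4/(256a_1^3)$. Thus $(1-a_1^2)^2\ge32a_1^4/81$, which gives the first bound.

Now take $m=2$, $u=a_1+a_2$ and $v=a_1-a_2$. By conditioning and by \eqref{eq:spline},
$$2A=\E\max(u,|R|)+\E\max(v,|R|),\qquad B=\frac{2\big(\E\max(u,|S|)-\E\max(v,|S|)\big)}{u^2-v^2}.$$
Replace $u$ by $u-\eta$, with $\eta>0$ small, keeping $v$ and the other coordinates fixed. Each expectation decreases by at most $\eta$, so $AB$ is multiplied by at least
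$$1+\eta\Big(\frac{u-1/B}{2a_1a_2}-\frac1{2A}\Big)+O(\eta^2).$$
Maximality and $1/B\le8A/9$ give $8A^2-9uA+9a_1a_2\ge0$. As $A\ge9u/16$, the number $A$ is at least the larger root of this quadratic. After rescaling so that $u=1$, this reads
\begin{equation}\label{eq:crit}
2A\ge\tfrac98+\tfrac38\sqrt{1+8v^2}.
\end{equation}
If the second bound fails, then $\tau^2\le\frac3{13}(1+v^2)$. With $\bar v=\max(v,1/4)$ we get
\begin{equation}\label{eq:up}
2A\le1+0.0169(1+v^2)^2+\bar v+\frac{3(1+v^2)}{52\,\bar v}.
\end{equation}
For $v\le1/4$, \eqref{eq:up} gives $2A\le1.498+0.27v^2$, while \eqref{eq:crit} gives $2A\ge1.5+v^2$. On $[1/4,1]$ the right-hand side of \eqref{eq:up} is convex, with end values below $1.52$ and $2.19$. The right-hand side of \eqref{eq:crit} is at least the affine function $\frac98+\frac{\sqrt3}8(1+4v)$, whose end values exceed $1.55$ and $2.2$. Both cases are contradictory.
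\end{proof}

The next two lemmas use the following notation. Let $m\in\{3,5\}$ and rescale $a$ so that $a_1+\dots+a_m=m$. Put
$$\delta_i=a_i-1\ \ (i\le m),\qquad p_l=\sum_{i\le m}\delta_i^l,\qquad\rho=p_2,\qquad L=\rho+\tau^2,\qquad D=a_1\cdots a_m\le1 .$$
Then $|a|^2=m+L$. We will have $L<1$, so that $D>0$. For odd $j$ with $1\le j\le m$, let $\pi_j$ be the probability that $|\eps_1+\dots+\eps_m|=j$. Let $Y_j=2\sum_{i\in I}\delta_i$, where $I$ is a uniformly random subset of $\{1,\dots,m\}$ of size $(m-j)/2$, independent of $R$ and $S$. Note that $\E Y_j=0$ and $Y_m=0$. Conditioning on $\eps_1+\dots+\eps_m$ and using \eqref{eq:spline}, we get
\begin{align}
A&=\sum_j\pi_j\big(j+2\E(Y_j+R-j)_+\big),\label{eq:locA}\\
(m-1)!\,DB&=\sum_j(-1)^{(m-j)/2}\pi_j\,\E\big[(j-Y_j-S)^{m-1}-2(Y_j+S-j)_+^{m-1}\big].\label{eq:locB}
\end{align}
In \eqref{eq:locA} we use
\begin{equation}\label{eq:poly}
2(z-1)_+\le\frac{z^2(2z+3)^2}{81},\qquad2(z-5)_+\le2(z-3)_+\le\frac{z^4}{128}.
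\end{equation}
The first inequality holds because $z^2(2z+3)^2-162(z-1)=(2z-3)^2(z^2+6z+18)$.

\begin{lemma}\label{lem:three}
If $a_1+a_2+a_3\ge\sqrt{5/2}$, then $a=(1,1,1,0,\dots,0)/\sqrt3$.
\end{lemma}

\begin{proof}
Take $m=3$ and rescale as above. The hypothesis becomes $L\le0.6$. Since $\sqrt{\rho/6}\le-\delta_3<1$, Lemma \ref{lem:two} gives
$$\tfrac56\rho+2\sqrt{\rho/6}\le\rho-2\delta_3-\delta_3^2=a_1^2+a_2^2-2\le\tfrac{13}{19}\cdot3.6-2 .$$
Hence $\rho\le0.163$. Let $d=\delta_1\delta_2\delta_3$. Then $D=1-\rho/2+d$ and $d^2\le\rho^3/54$, so $|d|\le0.055\rho$. The moments of $Y_1$ are
$$\E Y_1^2=\tfrac43\rho,\quad\E Y_1^3=8d,\quad\E Y_1^4=\tfrac83\rho^2,\quad\E Y_1^6=\tfrac{16}3\rho^3+64d^2\le\tfrac{20}3\rho^3 .$$
By \eqref{eq:locA} and \eqref{eq:poly}, $A\le\frac32(1+e)$, where
$$e=\frac{12\rho+9\tau^2+96d+\frac{32}3\rho^2+32\rho\tau^2+12\tau^4}{162}+0.004\tau^4 .$$
Since $(z-1)_+^2\le\frac{16}{729}z^6$,
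$$\E(Y_1+S-1)_+^2\le\tfrac{16}{729}\big(\tfrac{20}3\rho L^2+\tfrac59\tau^6\big)\le0.0527\rho+0.0122\tau^6 .$$
So \eqref{eq:locB} gives $B\le\frac34(1-g/D)$, where
$$g=\rho/6+d+\tau^2/9-0.0527\rho-0.0122\tau^6 .$$
It suffices to show that $De<g$ when $L>0$, because then $AB<9/8$, contrary to maximality.

The expression $De-g$ decreases in $d$, so we may replace $d$ by $-0.055\rho$. Then $D=1-0.555\rho$ and
\begin{align*}
e&\le0.0415\rho+0.0556\tau^2+0.066\rho^2+0.198\rho\tau^2+0.0781\tau^4,\\
g&\ge0.0589\rho+0.1111\tau^2-0.0122\tau^6 .
\end{align*}
For fixed $\rho$, the resulting bound on $De-g$ is convex in $\tau^2\in[0,0.6-\rho]$. At $\tau^2=0$ it is at most $-0.006\rho$. At $\tau^2=0.6-\rho$ we have $e\le0.0621$ and $\tau^6\le0.216-0.81\rho$, whence
$$De\le0.0621-0.034\rho<0.064-0.043\rho\le g .$$
The claim follows.
\end{proof}

\begin{lemma}\label{lem:five}
One has $a_1+\dots+a_5<2.145$.
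\end{lemma}

\begin{proof}
Suppose not, take $m=5$ and rescale. Then $L\le0.44$. The second, third and fourth moments of $Y_3$ are $\frac45\rho$, $\frac85p_3$ and $\frac{16}5p_4$. Those of $Y_1$ are $\frac65\rho$, $\frac45p_3$ and $\frac{24}5(\rho^2-p_4)$. By \eqref{eq:locA} and \eqref{eq:poly}, $A\le\frac{15}8(1+e)$, where
$$e=\frac{10.8\rho+9\tau^2+9.6p_3+19.2(\rho^2-p_4)+28.8\rho\tau^2+12\tau^4}{243}+0.005L^2 .$$
In \eqref{eq:locB} the only positive part with a positive coefficient is $(Y_3+S-3)_+^4\le S_+^4$. Expanding the fourth powers, we obtain
$$384\,DB\le230-144\rho-20\tau^2+64(p_3-p_4)+48\rho^2+16\rho\tau^2+4\tau^4 .$$
Write the right-hand side as $230(D-g)$, so that $B\le\frac{115}{192}(1-g/D)$. By Newton's identities,
$$D=1-\frac\rho2+\frac{p_3}3+\frac{\rho^2}8-\frac{p_4}4+\delta_1\cdots\delta_5 .$$
Therefore
\begin{align*}
g-e\ge{}&0.0816\rho+0.0499\tau^2-0.0156|p_3|+0.1072p_4-0.1628\rho^2\\
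&-0.1881\rho\tau^2-0.0668\tau^4-|\delta_1\cdots\delta_5|-0.005L^2 .
\end{align*}
Now $p_4\ge\rho^2/5$, $|p_3|\le\rho^{3/2}$ and $|\delta_1\cdots\delta_5|\le(\rho/5)^{5/2}$. With $\rho\le L\le0.44$ these give
$$g-e\ge(0.066-0.147L)\rho+(0.0499-0.072L)\tau^2\ge0 .$$
Hence $AB\le\frac{15}8\cdot\frac{115}{192}=\frac{575}{512}<\frac98$, a contradiction.
\end{proof}

\section{The Fourier estimate}\label{sec:fourier}

This section proves the following proposition. Maximality is not used.

\begin{prop}\label{prop:far}
Let $|a|=1$ and assume that
$$a_1^2\le0.6141,\quad a_1^2+a_2^2\le\tfrac{13}{19},\quad a_1+a_2+a_3\le\sqrt{5/2},\quad a_1+\dots+a_5\le2.145 .$$
Then $A+\frac35B<\sqrt{2.7}$, and consequently $AB<9/8$.
\end{prop}

The last assertion follows from the arithmetic-geometric mean inequality. We estimate the sum, and not each factor, because the two error terms partly cancel. Put
$$\varphi(t)=\prod\cos(a_it),\quad\psi(t)=\prod\sinc(a_it),\quad\psi_0=\psi\,\mathbf 1_{[0,\pi/a_1]},\quad\sigma=\sum a_i^4\le a_1^2,$$
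$$h=\tfrac38,\qquad w(t)=h^2k(ht),\qquad c=\tfrac65\psi_0-w,\qquad\varphi_*(t)=(1-\sigma t^2/3)_+^{3/(2\sigma)} .$$
Lemma \ref{lem:maj}, rescaled by $h$, gives $A\le\frac2\pi\int_0^\infty(t^{-2}-w\varphi)$. Fourier inversion gives $B=\frac2\pi\int_0^\infty\psi$, and $\psi(2t)=\varphi(t)\psi(t)$. Hence
\begin{equation}\label{eq:split}
A+\tfrac35B\le I_0+I_1+I_2,
\end{equation}
where
$$I_0=\frac2\pi\int_0^\infty(t^{-2}+\varphi_*c),\qquad I_1=\frac2\pi\int_0^\infty(\varphi-\varphi_*)c,\qquad I_2=\frac6{5\pi}\int_{2\pi/a_1}^\infty|\psi| .$$

We first collect some numerical facts about explicit functions of one variable, which do not depend on $a$. Let $b=0.784$, so that $a_1<b$, and put
$$c^+(t)=\big(\tfrac65e^{-t^2/6}-w(t)\big)_+,\qquad c^-(t)=\big(w(t)-\tfrac65\sinc(bt)^{1/b^2}\mathbf 1_{[0,\pi/b]}(t)\big)_+ .$$
Since $x^{-2}\log\sinc x$ decreases from $-1/6$ on $(0,\pi)$, we have $-c^-\le c\le c^+$. Define $s_j$ by the table below for $j\le5$, and $s_j=\sqrt j$ for $j\ge6$. Put $q_j=s_j^4/(j+0.127)^3$ and
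$$F_j(t)=\exp\big(-\tfrac12t^2+\pi s_jt-\tfrac12\pi^2j\big)\ \ (j\ne2),\qquad F_2(t)=0.00069\,(0.585t)^8e^{-3t^2/19}.$$
Let $M_j$ be the maximum on $[2.68,5.5]$ of $F_jc^-$ for odd $j$, and of $F_jc^+$ for even $j$.

\begin{lemma}\label{lem:num}
\begin{enumerate}
\item[(i)] For $x>0$, $k(x)\ge0$ and $0\le x^{-2}-k(x)\le\frac16-\frac x{10}+\frac{x^2}{25}$.
\item[(ii)] $c^-=0$ on $[1,3.25]$ and $c^+=0$ on $[4.7,8.3]$.
\item[(iii)] $\cos^2y\le0.00069\,y^8$ for $y\ge\pi/2$.
\item[(iv)] $\frac2\pi\int_{5.5}^\infty\max(F_1,F_3,F_5,F_7)\,w\le0.0045$.
\item[(v)] The following bounds hold.
\end{enumerate}
$$\begin{array}{c|cccccc}
j&1&2&3&4&5&7\\\hline
s_j&0.784&1.17&\sqrt{5/2}&2&2.145&\sqrt7\\
q_j\ge&0.2639&0.1947&0.2044&0.2276&0.1570&0.1353\\
M_j\le&0.0029&0.0028&0.0029&0.0025&0.0014&0.0005
\end{array}$$
\end{lemma}

\begin{proof}
These facts are checked by direct evaluation; we record the relevant values.

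(i) On $(0,1]$ use the alternating series
$$x^{-2}-k(x)=\tfrac16-\tfrac x{3\pi}+\tfrac{7x^2}{120}-\tfrac{7x^3}{90\pi}+\tfrac{31x^4}{3024}-\cdots,$$
whose terms decrease. On $[1,\pi]$ this function stays between $0.08$ and $0.102$, and beyond $\pi$ it equals $x^{-2}<0.102$. The quadratic is everywhere at least $5/48>0.104$.

(ii) The function $t^2\sinc(bt)^{1/b^2}$ is log-concave and exceeds $0.84>5/6$ at $t=1$ and at $t=3.25$, while $w\le t^{-2}$. The equation $\frac65e^{-t^2/6}=w$ has a root near $4.6$, and the next one lies beyond $8.3$.

(iii) The maximum of $y^{-8}\cos^2y$ is about $0.000682$, near $y=2.04$.

(iv) On $[5.5,6.28]$ the integrand is below $0.00174$. On $[6.28,8\pi/3]$ it equals $F_7w$, whose integral there is below $0.00565$. It vanishes afterwards. For reference, at $t=6.25,6.5,\dots,8.25$ the values of $10^5F_7w$ are $166$, $229$, $294$, $347$, $374$, $362$, $304$, $202$, $71$.

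(v) In the order of the table, the maxima are attained near $t=3.8$, $3.3$, $4.4$, $3.95$, $5.5$, $5.5$. Their values are about $0.00283$, $0.00279$, $0.00286$, $0.00246$, $0.00139$, $0.00041$.
\end{proof}

\begin{lemma}\label{lem:I0}
$I_0\le1.643046-0.0608\sigma+0.032\sigma^2$.
\end{lemma}

\begin{proof}
The Euler products of $\cos x$ and $\sinc x$ have the form $\prod(1-\alpha_lx^2)$. The pair $(\sum\alpha_l,\sum\alpha_l^2)$ equals $(\frac12,\frac16)$ for the first and $(\frac16,\frac1{90})$ for the second. So Lemma \ref{lem:jensen} gives
\begin{equation}\label{eq:beta}
0\le\varphi\le\varphi_*\ \text{ on }[0,\pi/(2a_1)],\qquad\varphi_*\psi_0\le(1-4\sigma t^2/15)_+^{5/(2\sigma)}\ \text{ on }[0,\infty).
\end{equation}
Evaluating beta integrals and using \eqref{eq:gamma}, we get
$$\frac2\pi\int_0^\infty\frac{1-\varphi_*}{t^2}\le\sqrt{\frac2\pi}\,e^{\sigma/12},\qquad\frac{12}{5\pi}\int_0^\infty\varphi_*\psi_0\le\frac35\sqrt{\frac6\pi}\,(1+0.3\sigma)^{-1/2},$$
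and also $\int_0^\infty\varphi_*\le\sqrt{\pi/2}\,(1+\sigma/2)^{-1/2}$. The quadratic in Lemma \ref{lem:num}(i) is at least $5/48$, and $\varphi_*\le e^{-t^2/2}$. Therefore
$$\frac2\pi\int_0^\infty\varphi_*(t^{-2}-w)\le\sqrt{\frac2\pi}\,h^2\Big(\frac16-\frac h{10}\sqrt{\frac2\pi}+\frac{h^2}{25}-\frac5{48}\big(1-(1+\sigma/2)^{-1/2}\big)\Big).$$
The three integrals add up to $I_0$. To conclude, use $(1+x)^{-1/2}\le1-\frac x2+\frac38x^2$ for $x\ge0$, and $e^x\le1+x+0.51x^2$ for $0\le x\le0.052$.
\end{proof}

\begin{lemma}\label{lem:I2}
$I_2\le0.0144\,a_1^4$.
\end{lemma}

\begin{proof}
If $X\ge2.2$ and $0\le x\le X$, then $|\sinc x|\le X^{-x^2/X^2}$. Indeed, $x^{-2}\log x$ is decreasing and less than $1/6$ on $[2.2,\infty)$; use $\sinc x\le e^{-x^2/6}$ for $x\le2.2$ and $|\sinc x|\le1/x$ otherwise. Also, by convexity of $x^{-4}$ on each arch of the sine,
$$\int_{2\pi}^\infty\frac{|\sin x|}{x^4}\,dx\le\frac2\pi\int_{2\pi}^\infty\frac{dx}{x^4}<0.000856 .$$
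Let $t\ge2\pi/a_1$. If $a_1\le1/2$, take $X=a_1t$ to get $|\psi(t)|\le|\sin X|\,X^{-1/a_1^2}$. Then
$$I_2\le\frac{6\cdot0.000856}{5\pi a_1}(2\pi)^{4-1/a_1^2}\le0.011\,a_1^4,$$
since $x^{-5}(2\pi)^{-1/x^2}$ increases on $(0,1/2]$.

Assume now that $a_1>1/2$, and put $r=1-a_1^2$. The hypotheses give $a_2^2\le0.52r$. Distribute the non-zero numbers $a_2^2,a_3^2,\dots$, in this order, among three groups, always adding to a currently lightest group. Let $y_1\ge y_2\ge y_3$ be the final sums. A group with more than one element has sum at most $2y_3$, so $y_1\le0.52r$.

We claim that $y_3\ge0.16r$. If one of the two heaviest groups has more than one element, then $3y_3\ge y_2+y_3\ge0.48r$. Otherwise $y_3<0.16r$ would imply $a_2^2+a_3^2>0.84r$. This forces $a_1>0.54$ and
$$a_1+a_2+a_3\ge a_1+\big(\sqrt{0.52}+\sqrt{0.32}\big)\sqrt{1-a_1^2}.$$
The right-hand side is concave in $a_1$ and exceeds $1.582>\sqrt{5/2}$ at $0.54$ and at $0.784$. This contradiction proves the claim. Hence $y_1y_2y_3\ge0.52\cdot0.32\cdot0.16\,r^3$.

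For a group with sum $y$, put $X=t\sqrt y$. Its factors contribute to $|\psi(t)|$ at most $1/X$ if $X\ge2.2$, and at most $e^{-X^2/6}\le1.051/X$ otherwise. Only the lightest group can have $X<2.2$, because $y_2\ge0.24r\ge0.15a_1^2$. Thus
$$|\psi(t)|\le\frac{6.45\,|\sin a_1t|}{a_1r^{3/2}t^4},\qquad\text{and so}\qquad I_2\le0.00211\,\frac{a_1^2}{r^{3/2}} .$$
Finally, $x(1-x)^{3/2}\ge0.147$ on $[1/4,0.6141]$.
\end{proof}

\begin{lemma}\label{lem:I1}
Let $q=\sigma-0.3a_1^4$. Then $I_1\le0.0001+0.00075\sigma+C(q)$, where
$$C(q)=1.8\min\big(0.0029,\max(0.011q,\,0.075q^2)\big)+0.0045\min(1,7.4q).$$
\end{lemma}

\begin{proof}
Consider first $t\le1$. Then $c\ge\frac65(1-\frac{t^2}6)-t^{-2}\ge1-t^{-2}$. On $[0,b]$ one has $-\log\cos x\le\frac{x^2}2+\frac{x^4}{12}+\frac{x^6}{30}$, and $\varphi_*\le e^{-t^2/2-\sigma t^4/12}$. With \eqref{eq:beta} this gives $0\le\varphi_*-\varphi\le a_1^2\sigma t^6/30$. So $[0,1]$ contributes at most $0.00075\sigma$ to $I_1$.

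Let now $t\ge1$. Let $\nu_i$ be the integer nearest to $a_it/\pi$, and put $j=|\nu|^2$. The sequence $\nu_i$ is non-increasing, and $\varphi(t)$ has the sign of $(-1)^j$. If $j=0$, then $\varphi\le\varphi_*$. Hence
$$(\varphi-\varphi_*)c\le\varphi_*c^-+\begin{cases}0,&j=0,\\|\varphi|c^-,&j\text{ odd},\\|\varphi|c^+,&j\ge2\text{ even}.\end{cases}$$
By Lemma \ref{lem:num}(i) and (ii), the term $\varphi_*c^-$ and the even terms with $t\ge4.7$ contribute together at most
$$\frac2\pi\int_{3.25}^\infty t^{-2}e^{-t^2/2}\,dt+\frac2\pi\int_{8.3}^\infty\tfrac65e^{-t^2/6}\,dt<0.0001 .$$

We now bound $|\varphi|$ for $j\ge1$. Put $X=\langle a,\nu\rangle$. We have $X\le s_j$. This follows from the hypotheses for $j=1,2,3$ and for $\nu=(1,1,1,1,1,0,\dots)$ or $(2,1,0,\dots)$, and from the Cauchy--Schwarz inequality in the other cases. By H\"older's inequality,
$$X^4\le q\Big(0.7^{-1/3}\nu_1^{4/3}+\sum_{i\ge2}\nu_i^{4/3}\Big)^3\le q\,(j+0.127)^3 .$$
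Thus $(X/s_j)^4\le\theta_j:=\min(1,q/q_j)$. Moreover $a_it\ge\pi\nu_i/2$ for every $i$, so
\begin{equation}\label{eq:tX}
\pi tX\ge\pi^2j/2 .
\end{equation}
Since $|\cos x|\le e^{-x^2/2}$ for $|x|\le\pi/2$,
$$|\varphi(t)|\le e^{-|ta-\pi\nu|^2/2}=\exp\big(-\tfrac12t^2+\pi tX-\tfrac12\pi^2j\big).$$
The function $x^{-l}e^x$ increases for $x\ge l$. We use this with $l=4$ for $j=1$ and $l=8$ for $j\ge3$, as \eqref{eq:tX} allows, and get
\begin{equation}\label{eq:lobes}
|\varphi|\le\theta_1F_1\quad(j=1),\qquad|\varphi|\le\theta_j^2F_j\quad(j\ge2).
\end{equation}
For $j=2$ a separate argument is needed. In that case $X=a_1+a_2$ and $\sum_{i>2}a_i^2\ge6/19$, so $0\le\varphi\le\cos^2(tX/2)\,e^{-3t^2/19}$. Then \eqref{eq:lobes} follows from \eqref{eq:tX} and Lemma \ref{lem:num}(iii).

Large values of $j$ give nothing new. For $j>l\ge6$ or $j>l=4$, with $j\ne5$, one has $q_j/q_l\ge l/j$ and
$$F_j/F_l=\exp\Big(-\pi(\sqrt j-\sqrt l)\big(\tfrac\pi2(\sqrt j+\sqrt l)-t\big)\Big).$$
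It follows that $\theta_jF_j\le\theta_7F_7$ for $j\ge9$ on the support $(0,8\pi/3]$ of $w$. Likewise $\theta_j^2F_j\le\theta_4^2F_4$ for $j\ge6$ and $t\le4.7$.

The remaining terms vanish for $t<2.68$. For odd $j$ this is Lemma \ref{lem:num}(ii), and for even $j$ it follows from \eqref{eq:tX}. On $[2.68,5.5]$ they are at most
$$\max\big(\theta_1M_1,\theta_7M_7,\max_{2\le j\le5}\theta_j^2M_j\big)\le\min\big(0.0029,\max(0.011q,\,0.075q^2)\big)$$
by Lemma \ref{lem:num}(v), and $\frac2\pi(5.5-2.68)<1.8$. For $t\ge5.5$ only odd $j$ remain. There we use $c^-\le w$, the bound $\theta_j\le\min(1,7.4q)$ for $j=1,3,5,7$, and Lemma \ref{lem:num}(iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
By \eqref{eq:split} and the last three lemmas,
$$A+\tfrac35B\le1.643146-\Lambda+C(q),\qquad\Lambda=0.06\sigma-0.032\sigma^2-0.0144a_1^4 .$$
Since $\sqrt{2.7}>1.64316$, it suffices to show that $C(q)\le\Lambda$.

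Here $0<q\le0.62$, $\sigma=q+0.3a_1^4$ and $0\le a_1^4\le q/0.7$. For fixed $q$, the quantity $\Lambda$ is concave in $a_1^4$, so
$$\Lambda\ge\min\big(0.06q-0.032q^2,\ 0.0651q-0.0654q^2\big).$$
Thus $\Lambda\ge0.06q-0.04q^2$ for $q\le0.2$, and $\Lambda\ge0.0104$ for $0.2\le q\le0.62$. There are three cases.
\begin{itemize}
\item If $q\le0.147$, then $C(q)\le0.0532q<0.0541q\le\Lambda$.
\item If $0.147\le q\le0.2$, then $C(q)\le0.0045+0.135q^2<0.06q-0.04q^2\le\Lambda$.
\item If $q\ge0.2$, then $C(q)\le0.00972<\Lambda$.\qedhere
\end{itemize}
\end{proof}

\section{Symmetric polytopes with $2n+2$ vertices in $\RR^n$}\label{sec:main}

\begin{theorem}\label{th:main}
Let $n\ge2$ and let $K\subset\RR^n$ be a symmetric polytope with non-empty interior and at most $2n+2$ vertices, or at most $2n+2$ facets. Then
$$\PP(K)\le\frac98\cdot\frac{4^n}{n!}.$$
Equality holds if and only if $K$ is a linear image of $P_6\oplus B_1^{n-2}$ in the first case, and of $P_6\times B_\infty^{n-2}$ in the second.
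\end{theorem}

\begin{proof}
Since $\PP(K)=\PP(K^\circ)$, it is enough to treat vertices. Let $N=\max(n+1,5)$, and let $a$ maximize $AB$ on the unit sphere of $\RR^N$, with $a_1\ge\dots\ge a_N\ge0$. Suppose that $a\ne(1,1,1,0,\dots,0)/\sqrt3$. By Lemmas \ref{lem:two}, \ref{lem:three} and \ref{lem:five}, the vector $a$ satisfies the hypotheses of Proposition \ref{prop:far}. So $AB<9/8$, which contradicts maximality.

Hence $AB\le9/8$ for all non-zero vectors, with equality exactly when there are three non-zero coordinates and they have the same modulus. The projection of $B_1^{n+1}$ along such a vector is, up to a linear map, $P_6\oplus B_1^{n-2}$. Proposition \ref{prop:red} completes the proof.
\end{proof}

In the plane, the maximizer among all polygons with six vertices is symmetric. The theorem shows that the analogous statement fails in higher dimensions.

\begin{corollary}
Let $n\ge4$. A polytope of maximal volume product among all polytopes in $\RR^n$ with at most $2n+2$ vertices has no center of symmetry.
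\end{corollary}

\begin{proof}
The polytope $K=P_5\oplus P_5\oplus B_1^{n-4}$ has $2n+2$ vertices. Its polar is a product with centroid at the origin, so $\PP(K)=|K||K^\circ|$. The quantity $n!\,|K||K^\circ|$ is multiplicative under $\oplus$, and $\PP(P_5)=25\sin^2(\pi/5)$. Therefore
$$\frac{n!\,\PP(K)}{4^n}=\Big(\frac{25}8\sin^2\frac\pi5\Big)^2>1.16>\frac98 .\qedhere$$
\end{proof}

\noindent{\bf Remark:} It is natural to expect that, for $1\le k\le n/2$, the maximizer among symmetric polytopes with at most $2(n+k)$ vertices is the sum of $k$ regular hexagons and $B_1^{n-2k}$. Its volume product is $(9/8)^k4^n/n!$. Theorem \ref{th:main} is the case $k=1$, and we have not been able to prove the cases $k\ge2$. Nor does the present paper settle the conjecture of \cite{AFZ} on general polytopes with $n+k$ vertices.

\end{document}
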